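\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^\circ}
\let\oldendproof\endproof
\renewcommand\endproof{~\hfill\qed\oldendproof}

\title{The Area of Euclidean Minimum Spanning Tree Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An MST drawing of a tree places its nodes in the plane so that the tree is a Euclidean minimum spanning tree of these points. Every $n$-node tree of maximum degree~5 has such a drawing, and the worst-case area is known to lie between $2^{\Omega(n)}$ and $2^{O(n^2)}$. We show that it is $2^{n^2/64\pm O(n)}$. The lower bound holds for caterpillars and forces both sides of the drawing to be large. This proves a conjecture of Angelini et al.\ (WADS 2011) and a stronger form of a conjecture of Monma and Suri (1992). The proof carries the opening-angle method of N\"ollenburg and Prutkin over from greedy drawings to minimum spanning trees.
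\end{abstract}

\section{Introduction}

The Euclidean minimum spanning tree is one of the basic proximity structures of a point set. The inverse problem starts from an abstract tree and asks for points whose minimum spanning tree it is. A solution is called an \emph{MST drawing}, or \emph{MST embedding}.

Monma and Suri~\cite{ms} proved that every tree of maximum degree at most~5 has an MST drawing, and that no tree with a node of degree~7 or more has one. For maximum degree~6, Eades and Whitesides~\cite{ew} showed that the decision problem is NP-hard. Hurtado et al.~\cite{hlw} and Anti\'c et al.~\cite{antic} studied relaxations for trees without an MST drawing.

The drawings of Monma and Suri use a grid of side length $2^{O(n^2)}$. They conjectured that some trees need a $c^n\times c^n$ grid for a constant $c>1$. For maximum degree~4, polynomial area suffices, as shown by Frati and Kaufmann~\cite{fk}. For maximum degree~5, Angelini et al.~\cite{abc} proved an area lower bound of $2^{\Omega(n)}$, using a complete tree of constant size with long caterpillars attached to its leaves. Their theorem bounds the area, not the two side lengths separately, and they conjectured that the true bound is $2^{\Omega(n^2)}$. To our knowledge the gap has remained open; see~\cite{df} for a survey of area bounds.

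Our approach comes from a different drawing style. To characterize the trees with a \emph{greedy} drawing, N\"ollenburg and Prutkin~\cite{np} measure the room that a rooted subtree leaves for the rest of the tree by an \emph{opening angle}. A \emph{shrinking lemma} replaces the drawing of a subtree by a simpler one without violating any constraint, and angle sums then give tight recurrences. Along a caterpillar, their recurrence halves the spare angle at every node. We develop these ideas for MST drawings. The geometry is different, so we prove the corresponding lemmas from scratch.

\subsubsection{Our contributions.}
We determine the worst-case size of MST drawings of trees of maximum degree~5, including the leading constant in the exponent. If a tree contains a path of $k$ nodes of degree~5, then each of its MST drawings has extent at least $2^{k^2/8-O(k)}$ in every direction (Theorem~\ref{thm:lower}). For caterpillars this is $2^{n^2/128-O(n)}$, which proves both conjectures above. Conversely, every tree of maximum degree~5 has an MST drawing on a square grid of side length $2^{n^2/128+O(n)}$ (Theorem~\ref{thm:upper}). We also show that the optimal area for complete trees of degree~5 is $n^{\frac34\log n\pm O(1)}$, so even logarithmic height does not give polynomial area.

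The lower bounds allow real coordinates and ties between distances. The upper bounds use integer coordinates and make the minimum spanning tree unique. All logarithms are binary.

\section{Preliminaries}
\label{sec:prelim}

This section introduces the slack of an angle and the demand of an opening angle. We collect their elementary properties, outline the lower bound, and then prove its main geometric tool.

A \emph{drawing} of a tree $T$ maps the nodes to distinct points and the edges to segments. We write $|xy|$ for the distance between $x$ and $y$. When we measure the size of a drawing, we require $|xy|\ge1$ for all distinct nodes. Its \emph{width} is the least width of a strip, of any direction, that contains it. Both sides of any bounding box are at least the width. We use the standard cycle criterion for minimum spanning trees.

\begin{lemma}\label{lem:cycle}
A drawing of $T$ is an MST drawing if and only if, for all nodes $x\neq y$, the distance $|xy|$ is at least the length of the longest edge on the $x$-$y$-path. If the inequality is strict for all non-adjacent pairs, then $T$ is the unique minimum spanning tree.
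\end{lemma}

An \emph{MST path} is an MST drawing of a path. By Lemma~\ref{lem:cycle}, every path in an MST drawing is an MST path. The next two lemmas contain well-known facts about minimum spanning trees (cf.~\cite{ms,abc}), stated in the form that we need.

\begin{lemma}\label{lem:empty}
No two edges of an MST path cross. If $u,v,p$ are consecutive, non-collinear nodes and $x$ precedes $u$, then $x$ is not in the closed triangle $uvp$.
\end{lemma}
\begin{proof}
Let $y,y',z,z'$ appear in this order. If the edges $yy'$ and $zz'$ cross, then $|yz|+|y'z'|<|yy'|+|zz'|$, contradicting Lemma~\ref{lem:cycle}.

Since $up$ is a longest side of the triangle $uvp$, the altitude from $v$ has its foot $y$ on $up$. All points of the triangle $uyv$ except $u$ are at distance less than $|uv|$ from $v$. All points of the triangle $vyp$ except $v$ are at distance less than $|vp|$ from $p$. But $|xv|\ge|uv|$ and $|xp|\ge|vp|$.
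\end{proof}

\begin{definition}[Allowance and slack]
A \emph{corner} $C$ is one of the two angles formed by two edges at a common node. If its size is $\alpha$ and the edges have lengths $a$ and $b$, then its \emph{allowance} and its \emph{slack} are
\[
t(C)=t(a,b)=\arcsin\frac{\min\{a,b\}}{2\max\{a,b\}}\in(0\dg,30\dg],
\qquad s(C)=\alpha-90\dg+t(C).
\]
\end{definition}

\begin{lemma}\label{lem:slack}
(a) In an MST drawing, every corner has $s(C)\ge0$. In particular, its size is at least $60\dg$.

(b) The function $\delta(a,b)=30\dg-t(a,b)$ satisfies the triangle inequality.
\end{lemma}
\begin{proof}
(a) Let $a\ge b$. From $a^2+b^2-2ab\cos\alpha\ge a^2$ we get $\cos\alpha\le b/(2a)=\sin t(C)$.

(b) We have $\delta(a,b)=\varphi(|\ln a-\ln b|)$ for $\varphi(y)=30\dg-\arcsin(e^{-y}/2)$. This function is increasing and concave with $\varphi(0)=0$, hence subadditive.
\end{proof}

We call a node of degree~5 \emph{full}. The \emph{corners of} a full node $v$ are the five angles between cyclically consecutive edges, and $S(v)$ denotes their total slack.

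\begin{definition}[Opening angle and demand]
Let $v$ be full and let $u$ be a neighbor of $v$. The two corners $C,C'$ of $v$ that are bounded by $uv$ form the \emph{opening angle} of $v$ towards $u$. We set
\[
A(u,v)=t(C)+t(C'),\qquad D(u,v)=2A(u,v)-S(v),
\]
and call $D(u,v)$ the \emph{demand} of this opening angle.
\end{definition}

\begin{lemma}\label{lem:full}
Let $v$ be a full node of an MST drawing, with distinct neighbors $u$ and $w$.
\begin{enumerate}
\item[(a)] The allowances of the corners of $v$ sum to $90\dg+S(v)$. Hence $0\le S(v)\le60\dg$, and any $j$ distinct corners of $v$ have total allowance at least $S(v)+(j-2)\,30\dg$.
\item[(b)] Every corner $C$ of $v$ satisfies $2t(C)\ge S(v)$.
\item[(c)] $S(v)\le A(u,v)\le D(u,v)$ and $D(u,v)>0$.
\item[(d)] $D(u,v)+D(w,v)>60\dg$.
\end{enumerate}
\end{lemma}
\begin{proof}
The five corners sum to $360\dg$, and each allowance is at most $30\dg$. This gives~(a). The five values $30\dg-t(C)$ therefore sum to $60\dg-S(v)$. By Lemma~\ref{lem:slack}(b), each of them is at most the sum of the other four. Hence $60\dg-2t(C)\le60\dg-S(v)$, which is~(b). Part~(c) follows from~(b) and $A(u,v)>0$. Finally, $A(u,v)+A(w,v)$ is a sum of four positive allowances that come from at least three distinct corners. By~(a), it exceeds $S(v)+30\dg$, which gives~(d).
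\end{proof}

\subsubsection{Outline of the lower bound.}
The opening angle of $v$ towards $u$ lies between $180\dg-A(u,v)$ and $180\dg$. We shall see that each side of an edge $uv$ between full nodes consumes slack, namely twice the allowance of one of its two corners. If both of these corners are at $v$, the total is $2A(u,v)$. Node $v$ can supply only $S(v)$, so the demand $D(u,v)$ must be met elsewhere.

Section~\ref{sec:adjacent} shows that, away from one central place, all demands are passed towards the center. Section~\ref{sec:rooted} shows that they then decay at least like $2^{-i}$ with the distance $i$ from the center. A demand of this size forces the next edge to be shorter by a factor of order $2^{-i}$. The product of these factors has a quadratic exponent.

\subsection{Shrinking lemma}

Fix one side of an MST path $P$. Each inner node has one corner on this side, and we write $s(P)$ for the total slack of these corners. The following lemma absorbs the last edge of $P$ into the edge before it and accounts for the slack that this uses.

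\begin{lemma}\label{lem:shrink}
Let $P$ be an MST path whose last three edges have lengths $a,c,b$, in this order, where $a\ge\min\{b,c\}$. Suppose that
\begin{enumerate}
\item[(i)] $b\le c$, or
\item[(ii)] $P$ has at most four edges and all corners on the chosen side are smaller than $180\dg$.
\end{enumerate}
Then deleting the last edge and suitably rotating the edge before it yields an MST path $P'$ with $s(P')\le s(P)-2t(b,c)$.
\end{lemma}
\begin{proof}
Let $P$ end with the nodes $x_0,u,v,p$. Let $\beta$ and $\alpha$ be the sizes of the corners at $u$ and $v$, and let $t=t(b,c)$. If $\alpha\ge90\dg+t$, then the corner at $v$ has slack at least $2t$, and it suffices to delete $p$. So assume $90\dg-t\le\alpha<90\dg+t$.

Scale and choose coordinates such that $c=1$ and
\[
u=(0,0),\qquad v=(-\cos\alpha,\sin\alpha),\qquad p=v+o,\quad\text{where } o=(b,0).
\]
We delete $p$ and move $v$ to $v^*=(\sin t,\cos t)$. This turns $uv$ clockwise by $90\dg+t-\alpha\le2t\le\beta$, and the corner at $u$ decreases by this amount. The deleted corner had slack $\alpha-90\dg+t$, so the total slack drops by exactly $2t$.

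It remains to check Lemma~\ref{lem:cycle} for $v^*$ and a node $x$ preceding $u$. Let $B$ be the length of the longest edge between $x$ and $v$, and let $m=\min\{b,1\}$. We know that
\[
|xu|\ge a\ge m,\qquad |xp|\ge\max\{b,1\},\qquad
|xv|,\ |xp|,\ \max\{|xu|,1\}\ \ge\ B\ \ge\ 1,
\]
and we must show $|xv^*|\ge B$.

Observe that $\langle o,v^*\rangle=m^2/2$, that $|ov^*|=\max\{b,1\}$, and that $|op|=1$. The function $f(y)=|yv^*|^2-|yp|^2$ is affine, with $f(u)\le0\le f(p)$. For $\mu\ge0$, the point $y_\mu=o+\mu(o-v^*)$ satisfies $|y_\mu v^*|\ge|y_\mu o|+1\ge|y_\mu p|$. Thus $f(y_\mu)\ge0$, and in particular $f(o)\ge0$. If $f(x)\ge0$, we are done. Let $\psi$ be the polar angle of $p$. We distinguish four cases by the position of $x$.

(1) \emph{The point $x$ is in the closed lower half-plane.} Write $x=\lambda o+\mu(o-v^*)$ with $\mu\ge0$. If $\lambda\ge1$, then $f(x)=f(y_\mu)+(\lambda-1)(f(o)-f(u))\ge0$. If $\lambda<1$, then $\langle x,v^*\rangle\le m^2/2$, and so
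\[
|xv^*|^2\ge|xu|^2+1-m^2\ge\max\{|xu|^2,1\}.
\]

(2) \emph{Its polar angle is in $[0\dg,\psi]$.} Write $x=\lambda o+\mu p$ with $\lambda,\mu\ge0$. If $\lambda+\mu\ge1$, then $f(x)=\lambda f(o)+\mu f(p)+(1-\lambda-\mu)f(u)\ge0$. Otherwise $x$ is in the triangle $uop$ and $x\ne o$. Then $|xu|+|xp|<b+1=m+\max\{b,1\}$, a contradiction.

(3) \emph{Its polar angle is in $[180\dg-\alpha,180\dg]$.} The points $v$ and $v^*$ are on the unit circle, and $v$ is closer to $x$ in angle. Hence $|xv^*|\ge|xv|$.

(4) \emph{Its polar angle is in $(\psi,180\dg-\alpha)$.} By Lemma~\ref{lem:empty}, $x$ lies strictly above the line $vp$.

Suppose first that (i) holds. We may assume $v^*\ne p$. The unit circle with center $z=v+v^*$ passes through $v$, $v^*$ and $p$. Its center is above the line $vp$, whereas $v^*$ is not, since $\cos t\le\sin\alpha$. So $v^*$ is on the minor arc from $v$ to $p$. If $x$ were closer to $v^*$ than to both $v$ and $p$, it would lie in the open angle $vzp$, and hence inside the triangle $vzp$. All sides of this triangle have length at most~1, which contradicts $|xv|\ge1$.

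Now suppose that (ii) holds. We show that this case does not occur. It does not occur for $x_0$, because $ux_0$ would cross $vp$. So the polar angle $180\dg-\alpha-\beta$ of $x_0$ is in $(-120\dg,\psi]$. The only other candidate is the predecessor $x_1$ of $x_0$. The corner at $x_0$ is smaller than $180\dg$ and is a largest angle of the triangle $ux_0x_1$. Therefore the polar angle increases, by less than $90\dg$, along the segment from $x_0$ to $x_1$. If $x_1$ belongs to case~(4), this segment meets the ray from $u$ through $p$. If it does so at or beyond $p$, then $p$ is in the triangle $ux_0x_1$. Otherwise the segment goes on to cross $vp$. Both contradict Lemma~\ref{lem:empty}.
\end{proof}

\begin{lemma}\label{lem:short}
Consider an MST path with edge lengths $\ell_0,\ell_1,\dots$ and corners $C_1,C_2,\dots$ on one side.
\begin{enumerate}
\item[(a)] If it has three edges and $\ell_0\ge\min\{\ell_1,\ell_2\}$, then $s(C_1)+s(C_2)\ge2t(C_2)$.
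\item[(b)] If it has four edges, then there are distinct corners $X\in\{C_1,C_2\}$ and $Y\in\{C_2,C_3\}$ such that
\begin{gather*}
s(C_1)+s(C_2)\ge2t(X),\qquad s(C_2)+s(C_3)\ge2t(Y),\\
s(C_1)+s(C_2)+s(C_3)\ge2t(X)+2t(Y).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
A corner $C$ of size at least $180\dg$ has slack at least $90\dg+t(C)\ge60\dg+2t(C)$. If there is such a corner, (a) is immediate. Otherwise (a) follows from Lemma~\ref{lem:shrink}, since $s(P')\ge0$.

For (b), assume $\ell_2\le\ell_1$ by symmetry, and let $Y=C_3$. Let $X=C_2$ if $\ell_0\ge\ell_2$, and $X=C_1$ otherwise. In both cases $t(X)\le t(C_2)$. The first two inequalities follow from~(a), applied in the appropriate direction.

If all three corners are smaller than $180\dg$, we remove the last edge by Lemma~\ref{lem:shrink} and apply~(a) to the resulting path. Its edge lengths are still $\ell_0,\ell_1,\ell_2$, so this gives the third inequality. If $C_1$ or $C_3$ has size at least $180\dg$, its slack is at least $60\dg$, and we add the second or the first inequality, respectively. If $C_2$ has size at least $180\dg$, then $s(C_2)\ge60\dg+2t(C_2)\ge2t(Y)+2t(X)$.
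\end{proof}

\section{Opening angles of adjacent full nodes}
\label{sec:adjacent}

In this section and the next, we fix an MST drawing. An edge between two full nodes has two \emph{sides}. Each side consists of one corner of each endpoint, and these are the corners on one side of a three-edge path. Table~\ref{tab:cases} lists the ways in which three consecutive full nodes can share their slack.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}l}
case & $uv$ charged at & $vw$ charged at & conclusion\\\hline
I & $v$ & $w$ & $D(u,v)+D(v,w)\le S(u)$ and $D(v,w)\le S(v)$\\
II & $u$ & $v$ & $D(w,v)+D(v,u)\le S(w)$ and $D(v,u)\le S(v)$\\
III & $u$ & $w$ & $D(v,u)+D(v,w)\le S(v)$\\
IV & $v$ & $v$ & $S(v)=0$ and $S(u)=S(w)=D(u,v)=D(w,v)=60\dg$\\\hline
\end{tabular}
\medskip
\caption{The possible cases for a path $(u,v,w)$ of full nodes.}
\label{tab:cases}
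\end{table}

\begin{lemma}\label{lem:cases}
Every path $(u,v,w)$ of full nodes satisfies one of the conclusions in Table~\ref{tab:cases}.
\end{lemma}
\begin{proof}
The edges $uv$ and $vw$ have four sides in total. Two of them share a corner only if $uv$ and $vw$ are consecutive around $v$, and then there is exactly one such pair. To this pair we apply Lemma~\ref{lem:short}(b). To every other side we apply Lemma~\ref{lem:short}(a), directed so that the shorter end edge comes last.

In this way each side is \emph{charged} to one of its corners, and the four charged corners are distinct. Let $\tau_{uv}$ and $\tau_{vw}$ be the total allowance of the corners charged by the respective edge. Then
\begin{equation}\label{eq:window}
\begin{gathered}
S(u)+S(v)\ge2\tau_{uv},\qquad S(v)+S(w)\ge2\tau_{vw},\\
S(u)+S(v)+S(w)\ge2\tau_{uv}+2\tau_{vw}.
\end{gathered}
\end{equation}

We claim that both sides of an edge are charged at the same endpoint. Suppose instead that $vw$ has one charged corner at $v$ and one at $w$. By Lemma~\ref{lem:full}(b), the one at $w$ contributes at least $S(w)$ to $2\tau_{vw}$. The second inequality in~\eqref{eq:window} therefore gives $S(v)>0$. The third gives $S(u)+S(v)\ge2\tau$, where $\tau$ is the total allowance of the other three charged corners.

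If one of these three is at $u$, then it contributes at least $S(u)$ to $2\tau$. Another is at $v$ and contributes at least $S(v)$, and the last contributes a positive amount. If all three are at $v$, then $2\tau\ge2S(v)+60\dg>S(v)+S(u)$ by Lemma~\ref{lem:full}(a). Both are contradictions. The edge $uv$ is symmetric, so the claim holds.

This leaves the four cases of the table. In cases I--III, the conclusions follow from~\eqref{eq:window} and the definition of $D$. In case~IV, four distinct corners of $v$ are charged, so $\tau_{uv}+\tau_{vw}\ge S(v)+60\dg$. The third inequality forces $S(v)=0$ and $S(u)=S(w)=60\dg$. The first two then force $\tau_{uv}=\tau_{vw}=30\dg$, and so both demands equal $60\dg$.
\end{proof}

We call $(u,v,w)$ \emph{descending} if it satisfies conclusion~I. Conclusion~II says that the reversed path is descending. Once a path descends, it keeps descending.

\begin{lemma}\label{lem:propagate}
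Let $(u,v,w,x)$ be a path of full nodes. If $(u,v,w)$ satisfies conclusion I or III, then $(v,w,x)$ is descending.
\end{lemma}
\begin{proof}
Under either assumption, Lemma~\ref{lem:full} gives $D(v,w)<60\dg$ and
\begin{equation}\label{eq:chain}
S(w)\le D(v,w)\le S(v)\le D(w,v).
\end{equation}
So $(v,w,x)$ does not satisfy IV. It does not satisfy III either, as this would give $D(w,v)<S(w)$.

Suppose that it satisfies II. Then $D(w,v)\le S(w)$, so equality holds throughout~\eqref{eq:chain}. This is impossible if $(u,v,w)$ satisfies III. If $(u,v,w)$ satisfies I, we add two inequalities from the table and obtain
\[
\bigl(D(u,v)+D(w,v)\bigr)+\bigl(D(v,w)+D(x,w)\bigr)\le S(u)+S(x)\le120\dg .
\]
This contradicts Lemma~\ref{lem:full}(d). By Lemma~\ref{lem:cases}, conclusion~I holds.
\end{proof}

\begin{lemma}\label{lem:start}
Let $(w_1,w_2,w_3,w_4)$ be a path of full nodes that is extended by a further full node at each end. Then this path of six nodes contains a descending path whose first node is one of $w_1,\dots,w_4$.
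\end{lemma}
\begin{proof}
The paths $(w_1,w_2,w_3)$ and $(w_2,w_3,w_4)$ cannot both satisfy IV, since $S(w_2)$ would be both $0\dg$ and $60\dg$. So one of them satisfies I, II or III. In the first two cases it is descending in one direction. In the third, we apply Lemma~\ref{lem:propagate}.
\end{proof}

\section{Rooted subtrees with small demands}
\label{sec:rooted}

We now convert demands into edge lengths. Fix a descending path $(v_0,v_1,v_2)$ and root the tree at $v_0$. Let $U$ consist of $v_1$, $v_2$ and all full nodes that can be reached from $v_2$ by going down through full nodes.

For $v\in U$ with parent $u$, write $D(v)=D(u,v)$ and $A(v)=A(u,v)$. The two corners of $v$ at its parent edge are \emph{outer}, and the other three are \emph{inner}. A node of $U$ is \emph{deep} if its depth is at least~8.

\begin{lemma}\label{lem:lengths}
Let $v$ be deep, with a parent edge of length $c$. Then $D(v)\le3.75\dg$. Any two child edges of $v$ differ in length by a factor less than~2, and each has length at most $4c\sin D(v)<c/2$.
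\end{lemma}
\begin{proof}
Let $v_0,v_1,v_2,\dots$ be the path from the root to $v$. By Lemma~\ref{lem:propagate}, all its triples of consecutive nodes are descending. With Lemma~\ref{lem:full}(c), this gives
\[
D(v_{i+2})\le S(v_{i+1})\le D(v_{i+1}),\qquad 2D(v_{i+2})\le S(v_i).
\]
So demands do not increase along the path, and at depths $2,4,6,8$ they are at most $30\dg,15\dg,7.5\dg,3.75\dg$. In particular, the parent $u$ of $v$ has $D(u)\le7.5\dg$.

For $y\in\{u,v\}$, Lemma~\ref{lem:full}(a) gives
\begin{equation}\label{eq:inner}
\sum_{C\text{ inner at }y}\bigl(30\dg-t(C)\bigr)=A(y)-S(y)\le D(y)\le7.5\dg .
\end{equation}
By Lemma~\ref{lem:slack}(b), the lengths $\ell\le\ell'$ of two child edges of $v$ satisfy $t(\ell,\ell')\ge22.5\dg$. Hence $\ell>\ell'/2$.

At least one side of $uv$ has an inner corner $C$ at $u$. Let $C'$ be its corner at $v$. Let $a$ and $b$ be the lengths of the edges other than $uv$ that bound $C$ and $C'$, respectively. If $b\ge c$, then Lemma~\ref{lem:short}(a) and~\eqref{eq:inner} yield
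\[
S(u)+S(v)\ge s(C)+s(C')\ge2t(a,c)\ge45\dg,
\]
although $S(u)+S(v)\le D(u)+D(v)<15\dg$. So $b<c$, and therefore $b=2c\sin t(C')\le2c\sin D(v)$. Every child edge of $v$ is shorter than $2b$.
\end{proof}

For $v\in U$, let $U_v$ consist of $v$ and its descendants in $U$, and let $W(v)=\sum_{y\in U_v}D(y)$. The following recurrence determines the constant in the exponent.

\begin{lemma}\label{lem:halving}
Every deep node $r$ satisfies $W(r)\le2D(r)$ and
\[
\sum_{v\in U\text{ child of }r}W(v)\le\tfrac12W(r).
\]
\end{lemma}
\begin{proof}
For each side of each edge within $U_r$, link its two corners. Each outer corner of a node $v\ne r$ is then linked to exactly one corner of the parent of $v$. No other corner has such an upward link, and no corner has more than two links. Thus the corners of the nodes in $U_r$ split into sequences of linked corners. Each sequence has exactly one \emph{top} corner, which has no upward link. Its corners are those on one side of an MST path $P$.

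Consider an end corner of $P$ that is not the top. It is an outer corner of some node $v$ with parent $u\in U_r$. The last three edges at this end are an edge at $u$, the edge $uv$, and a child edge of $v$. Let their lengths be $a,c,b$. By Lemma~\ref{lem:lengths}, applied to $v$ and to $u$, we have $b<c/2<a$. So Lemma~\ref{lem:shrink}(i) removes this corner and reduces the slack by at least twice its allowance.

The remaining edges keep their lengths, so we can repeat this at both ends until only the top corner is left. Its slack is non-negative. Hence the original $s(P)$ is at least twice the total allowance of the corners other than the top. Summing over all sequences gives
\[
\sum_{v\in U_r}S(v)\ \ge\sum_{v\in U_r\setminus\{r\}}2A(v).
\]
Equivalently, $W(r)-D(r)\le S(r)$. Since $S(r)\le D(r)$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:width}
Let $v_0,\dots,v_{8+J}$, with $J\ge1$, be a downward path from the root that ends in $U$. Suppose that $W(v_{i+1})\le W(v_i)/\lambda$ for $8\le i<8+J$, where $\lambda\ge2$. Then the drawing has width at least $\frac14\lambda^{J^2/2}$.
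\end{lemma}
\begin{proof}
We have $W(v_8)\le7.5\dg$, which is $\pi/24$ in radians. Hence
\[
4\sin D(v_{8+j})\le\tfrac{\pi}{6}\lambda^{-j}<\lambda^{-j}.
\]
Let $\ell=|v_8v_9|$. Applying Lemma~\ref{lem:lengths} for $j=1,\dots,J$ shows that the child edges of $v_{8+J}$ have length at most $\lambda^{-J(J+1)/2}\ell$. They have length at least~1, so $\ell\ge\lambda^{J^2/2}$.

Two consecutive child edges of $v_8$ are longer than $\ell/2$. Like every corner of a full node, the angle between them is between $60\dg$ and $120\dg$. So the convex hull of the drawing contains an isosceles triangle with legs $\ell/2$ and such an apex angle. All altitudes of this triangle are at least $\ell/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
If a tree contains a path of $k\ge20$ nodes of degree~5, then each of its MST drawings has width at least $2^{(k-18)^2/8-2}$. In particular, for every $n\ge82$ there is an $n$-node caterpillar of maximum degree~5 whose MST drawings all have width at least $2^{(n-77)^2/128-2}$.
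\end{theorem}
\begin{proof}
Number the path from $1$ to $k$, and apply Lemma~\ref{lem:start} to the four nodes with numbers $\lfloor k/2\rfloor-1,\dots,\lfloor k/2\rfloor+2$. The proof of that lemma shows that the first node $v_0$ of the descending path is followed, in its direction, by at least $k/2-1$ nodes of the given path. By Lemma~\ref{lem:halving}, we can apply Lemma~\ref{lem:width} with $\lambda=2$ and $J\ge k/2-9$.

A caterpillar whose $k$ inner nodes are all full has $4k+2$ nodes. Take $k=\lfloor(n-2)/4\rfloor\ge(n-5)/4$, and attach a path of at most three nodes to a leaf at one end.
\end{proof}

Let $T_h$ be the \emph{complete} tree of degree~5 and radius $h$. All its nodes at distance less than $h$ from the center are full, and those at distance $h$ are leaves.

\begin{proposition}\label{prop:complete}
For $h\ge12$, every MST drawing of $T_h$ has width at least $2^{3(h-11)^2/2-2}$.
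\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:start} with the center as $w_2$, and extend the resulting descending path to $v_0,\dots,v_8$. Since $v_0$ is within distance~2 of the center, $v_8$ is within distance~10, and its parent edge leads towards the center. So $v_8$ is the root of a complete 4-ary tree of full nodes of height $J=h-11$. In each step, move to a child with the smallest value of $W$. By Lemma~\ref{lem:halving}, Lemma~\ref{lem:width} applies with $\lambda=8$.
\end{proof}

\section{Drawing algorithm}
\label{sec:algorithm}

We now match these bounds. As in the algorithm of Monma and Suri~\cite{ms}, the children of a node are placed on a small circle around it. Three choices make the construction tight. A full node passes on almost exactly half of its angle. It divides this angle in proportion to subtree sizes, a familiar rule from radial tree layouts. Every other node resets the angle to a constant. Angles in this section are in radians.

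Let $T$ have $n\ge2$ nodes, maximum degree at most~5, and root $r$. Let $n_v$ be the size of the subtree rooted at $v$. For $v\ne r$ with parent $u$, define from the top down
\[
\sigma_v=\begin{cases}\dfrac{\rho_u\,n_v}{2n_u}&\text{if $u\ne r$ and $u$ is full,}\\[2mm] 1/10&\text{otherwise,}\end{cases}
\qquad
\rho_v=\begin{cases}\sigma_v(1-\sigma_v)&\text{if $v$ is full,}\\ \sigma_v/2&\text{otherwise.}\end{cases}
\]
Let $\rho=\min_v\rho_v\le1/10$ and $g=\rho/(20n)$.

The edges at $r$ have length~1. The child edges of $v\ne r$ are $\rho_v$ times as long as its parent edge. Each child $w$ of a node $v$ receives a \emph{sector} with apex $v$ and angle $2\sigma_w$, bisected by $vw$. We choose the directions so that the sectors at $v$ are at least $\pi/3+g$ apart and, for $v\ne r$, at least $\pi/2-\rho_v/2+g$ away from the parent edge.

This is always possible. A full node $v\ne r$ needs a total angle of
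\[
\rho_v\frac{n_v-1}{n_v}+3\Bigl(\frac\pi3+g\Bigr)+2\Bigl(\frac\pi2-\frac{\rho_v}2+g\Bigr)=2\pi-\frac{\rho_v}{n_v}+5g\le2\pi .
\]
Any other node $v\neq r$ needs at most $3/5+5\pi/3+4g<2\pi$. The root needs at most $1+5\pi/3+5g<2\pi$.

\begin{lemma}\label{lem:correct}
Any two non-adjacent nodes are at distance at least $(1+\rho g/3)L$, where $L$ is the length of the longest edge on the path between them.
\end{lemma}
\begin{proof}
Let $v\ne r$ have parent $u$, and let $\ell=|uv|$. We show by induction from the leaves that every proper descendant $y$ of $v$ satisfies
\begin{equation}\label{eq:invariant}
|vy|\le\ell\sin\sigma_v\qquad\text{and}\qquad|uy|^2\ge(1+\rho g)\,\ell^2 .
\end{equation}
Let $y$ be in the subtree of the child $w$ of $v$. By induction, $y$ lies in the sector of $w$, and $\rho_v\ell\le|vy|\le\rho_v\ell(1+\sigma_w)$. If $v$ is full, then $\sigma_w\le\sigma_v/2$, and so $\rho_v(1+\sigma_w)\le\sigma_v(1-\sigma_v/2)\le\sin\sigma_v$. Otherwise $\rho_v(1+\sigma_w)=0.55\,\sigma_v\le\sin\sigma_v$. This proves the first inequality. Moreover, $\cos\angle uvy\le\sin(\rho_v/2-g)\le\rho_v/2-g$, so
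\[
|uy|^2-\ell^2=|vy|\,\bigl(|vy|-2\ell\cos\angle uvy\bigr)\ge2\rho_v g\,\ell^2 .
\]
This proves the second.

Edge lengths decrease away from the root, so~\eqref{eq:invariant} handles the pairs in which one node is an ancestor of the other. Now let $y$ and $z$ lie in the subtrees of distinct children of a node $v$. Then $L$ is the length of the child edges of $v$. By~\eqref{eq:invariant}, we have $|vy|,|vz|\ge L$ and $\angle yvz\ge\pi/3+g$. Hence
\[
|yz|^2\ge2L^2\bigl(1-\cos(\pi/3+g)\bigr)\ge(1+g)L^2 .
\]
Finally, $\sqrt{1+\rho g}\ge1+\rho g/3$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every $n$-node tree of maximum degree at most~5 is the unique minimum spanning tree of a set of integer points in a square of side length $2^{n^2/128+O(n)}$. If the tree has radius $h$, side length $2^{3h^2/2+O(h)}$ also suffices.
\end{theorem}
\begin{proof}
Scale the drawing so that its shortest edge has length $9/(\rho g)$, and round every node to a nearest integer point. Before rounding, the inequalities of Lemma~\ref{lem:cycle} hold for non-adjacent pairs with a margin of at least~3. Rounding changes each distance by at most $\sqrt2$, so they remain strict. By~\eqref{eq:invariant}, the drawing fits in a square of side length
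\begin{equation}\label{eq:side}
O(n\rho^{-2})\cdot\max_Q\prod_{v\in Q}\rho_v^{-1},
\end{equation}
where $Q$ ranges over the sets of inner nodes of root-to-leaf paths.

Let $j(v)$ be the number of consecutive full nodes other than $r$ directly above $v$. Along such a run, $\sigma$ starts at $1/10$ and is at least halved in each step. So the factors $1-\sigma$ of the run have product at least $4/5$. Together with $\rho_v\ge\sigma_v/2$, this gives
\begin{equation}\label{eq:rho}
\log(1/\rho_v)\le j(v)+\log(n/n_v)+5 .
\end{equation}
In particular, $\rho\ge2^{-O(n)}$.

Choose $r$ as a centroid, so that each subtree below $r$ has at most $n/2$ nodes. If $Q$ contains $q$ full nodes, then the subtree that contains $Q$ has more than $4q$ nodes, so $q<n/8$. A run of $i$ full nodes contributes at most $i(i+1)/2$ to $\sum_{v\in Q}j(v)$. Hence this sum is at most $q(q+1)/2\le n^2/128+O(n)$. The numbers $n_v$ for $v\in Q$ are distinct, so $\sum_{v\in Q}\log(n/n_v)\le\log(n^n/n!)=O(n)$. The first bound now follows from~\eqref{eq:side} and~\eqref{eq:rho}.

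A tree of radius $h$ is a subtree of $T_h$, and the strict inequalities of Lemma~\ref{lem:cycle} pass to subtrees. So it suffices to draw $T_h$, rooted at its center. A node $v$ of depth $i$ has $j(v)=i-1$ and $n/n_v\le2\cdot4^i$. Thus $\log(1/\rho_v)\le3i+O(1)$, and~\eqref{eq:side} is at most $2^{3h^2/2+O(h)}$.
\end{proof}

Since $T_h$ has $\Theta(4^h)$ nodes, Theorems~\ref{thm:lower} and~\ref{thm:upper} and Proposition~\ref{prop:complete} combine as follows.

\begin{corollary}
Over all $n$-node trees of maximum degree at most~5, the worst-case area of an optimal MST drawing is $2^{n^2/64\pm O(n)}$. For the complete tree of degree~5 with $n$ nodes, the optimal area is $n^{\frac34\log n\pm O(1)}$.
\end{corollary}

\section{Conclusion}

We have closed the gap between the exponential lower bound of Angelini et al.~\cite{abc} and the upper bound of Monma and Suri~\cite{ms}. On an integer grid, $n^2/128\pm O(n)$ bits per coordinate are necessary in the worst case and always sufficient. The lower bounds hold for every drawing style that forces the tree to be a minimum spanning tree. One example is drawing a tree as the relative neighborhood graph of its nodes~\cite{toussaint}.

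Our bounds are tight in the worst case, but not for every single tree. It would be interesting to know whether polynomial area suffices whenever all paths of degree-5 nodes have bounded length, which would extend the result of Frati and Kaufmann~\cite{fk}. Another question is the worst-case area of those trees of maximum degree~6 that have an MST drawing.

\begin{thebibliography}{9}

\bibitem{abc}
P.~Angelini, T.~Bruckdorfer, M.~Chiesa, F.~Frati, M.~Kaufmann, and C.~Squarcella.
On the area requirements of Euclidean minimum spanning trees.
\emph{Comput. Geom.}, 47(2):200--213, 2014. Preliminary version in WADS 2011.

\bibitem{antic}
T.~Anti\'c, J.~Fiala, J.~Gli\v{s}i\'c, G.~Gutowski, et al.
How close is a tree to a Euclidean minimum spanning tree?
arXiv:2607.20007, 2026.

\bibitem{df}
G.~Di~Battista and F.~Frati.
A survey on small-area planar graph drawing.
arXiv:1410.1006, 2014.

\bibitem{ew}
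P.~Eades and S.~Whitesides.
The realization problem for Euclidean minimum spanning trees is NP-hard.
\emph{Algorithmica}, 16(1):60--82, 1996.

\bibitem{fk}
F.~Frati and M.~Kaufmann.
Polynomial area bounds for MST embeddings of trees.
\emph{Comput. Geom.}, 44(9):529--543, 2011.

\bibitem{hlw}
F.~Hurtado, G.~Liotta, and D.~R. Wood.
Proximity drawings of high-degree trees.
arXiv:1008.3193, 2010.

\bibitem{ms}
C.~Monma and S.~Suri.
Transitions in geometric minimum spanning trees.
\emph{Discrete Comput. Geom.}, 8:265--293, 1992.

\bibitem{np}
M.~N\"ollenburg and R.~Prutkin.
Euclidean greedy drawings of trees.
arXiv:1306.5224, 2013.

\bibitem{toussaint}
G.~T. Toussaint.
The relative neighbourhood graph of a finite planar set.
\emph{Pattern Recognition}, 12(4):261--268, 1980.

\end{thebibliography}
\end{document}
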